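\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Tan}{\operatorname{Tan}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pa}{\partial}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}

\title{The Nice Range for Tangent Varieties\\ to Families of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when the tangent varieties to a generic $\ell$-parameter family of osculating-framed curves in $\R P^m$ have finitely many singularities up to diffeomorphism. For tangent surfaces this happens if and only if $\ell\le1$, or $\ell=2$ and $m\ge5$. For the varieties ruled by osculating $k$-planes, $k\ge2$, it happens if and only if $\ell=0$, or $\ell\le2$ and $m\ge2k+2\ell$. We give normal forms. In particular, tangent surfaces in generic one-parameter families have exactly thirteen singularities when $m\ge5$.
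\end{abstract}

\section{Introduction}

The singularities of the surface swept out by the tangent lines of a space curve were studied by Cleave, Mond and Shcherbak \cite{Cl,Mo,Sh}. Ishikawa \cite{I12} extended the generic classification to arbitrary codimension. The longest of his lists concerns osculating-framed curves and has four members: the cuspidal edge, the open folded umbrella, the open swallowtail and the open Mond surface \cite[Theorem 3.6]{I12}. The classification was later carried over to manifolds with an affine connection \cite{IY1,IY2}.

These results describe a single generic curve. When the curve depends on parameters, more degenerate points are unavoidable, and the type of the curve need not determine the singularity. In this paper we find the exact number of parameters for which a finite classification survives. We do so in every dimension, and for the iterated tangent varieties of every order. Following Mather's nice dimensions \cite{Ma}, we call the answer the nice range.

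The closest earlier results are the following. The types occurring in generic one-parameter families of framed curves in three-dimensional space forms are listed in \cite{I12a}. Determinacy by the type was studied for developable hypersurfaces in \cite{I93,I95}. The generating families of \cite{I93} already give the case without parameters for varieties of every order. For tangent surfaces in higher codimension, five classes of types are shown to be determinative in \cite[\S7]{I12} by the method of openings, which is developed further in \cite{I13}. Developable surfaces in $\R^3$ are also treated in \cite{TO}.

In \S\ref{s:results} we state the main results, Theorems \ref{main} and \ref{forms}. We also state that the type $(2,3,5)$ determines the tangent surface, which corrects a statement in the literature. In \S\ref{s:param} we write the tangent varieties as integrals.

In \S\ref{s:module} we introduce a module of deformations. It is built from Ishikawa's ramification modules, and we test its generators by restriction to a line, as he does in \cite{I95,I12}. The new point is that the trivial deformations form Cauchy matrices, so that determinacy follows from a count of gaps in the type. Such counts are familiar for monomial curves \cite{PS}. In \S\ref{s:gaps} a second Cauchy matrix shows that large gaps do not matter.

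The normal forms are derived in \S\ref{s:normal}, and the moduli in \S\ref{s:moduli}. The proofs are completed by transversality in \S\ref{s:generic}, and \S\ref{s:open} lists some open problems.

Maps are $C^\infty$ throughout, and two map-germs are called diffeomorphic when they are right-left equivalent.

\section{Families of framed curves and their tangent varieties.}\label{s:results}

An \emph{osculating-framed curve} in $\R P^m$ is a curve $\gamma=[e_0]$ on an open interval $I$, together with an orthonormal frame $(e_0,\dots,e_m)$ of $\R^{m+1}$ satisfying
\[
e_i'=-\kappa_ie_{i-1}+\kappa_{i+1}e_{i+1}\qquad(\kappa_0=\kappa_{m+1}=0).
\]
The associated flags are the integral curves of the canonical system on the complete flag manifold \cite[\S3]{I12}. The map $\kappa=(\kappa_1,\dots,\kappa_m)$ is arbitrary, and it determines the framed curve up to an isometry. Hence we regard an \emph{$\ell$-parameter family} as an element $\kappa\in C^\infty(I\times\Lambda,\R^m)$, where $\Lambda\subset\R^\ell$ is open and non-empty. We use the Whitney topology.

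For $1\le k\le m-2$ put
\[
\Tan^k(\gamma)(t,s_1,\dots,s_k)=[e_0(t)+s_1e_1(t)+\dots+s_ke_k(t)].
\]
Thus $\Tan^1(\gamma)$ is the tangent surface, $\Tan^2(\gamma)$ is its tangent variety, and $\Tan^{m-2}(\gamma)$ is the developable hypersurface. The \emph{singularities} of a family are the germs of $\Tan^k(\gamma_\lambda)$ at $(t_0,0)$, for $(t_0,\lambda)\in I\times\Lambda$.

\begin{Def}
The triple $(m,k,\ell)$ is \emph{nice} if there are a finite list of map-germs and a dense set of $\ell$-parameter families all of whose singularities are diffeomorphic to members of the list.
\end{Def}

\begin{Th}\label{main}
Let $1\le k\le m-2$. Then $(m,k,\ell)$ is nice if and only if one of the following holds:
\begin{enumerate}
\item[\rm(a)] $\ell=0$;
\item[\rm(b)] $\ell=1$ and $m\ge2k+2$;
\item[\rm(c)] $\ell=2$ and $m\ge2k+4$;
\item[\rm(d)] $(m,k,\ell)=(3,1,1)$ or $(5,1,2)$.
\end{enumerate}
\end{Th}

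A curve is of \emph{type} $A=(a_1<\dots<a_m)$ at $t=0$ if its components have the orders $a_1,\dots,a_m$ in suitable affine coordinates centred at $\gamma(0)$. We also regard $A$ as a set. A \emph{gap} is a positive integer less than $a_m$ which is not in $A$. The number of gaps is $e=e(A)=a_m-m$. We always write
\[
L^+=\{a_1,\dots,a_k\},\quad L=L^+\cup\{0\},\quad H=\{a_{k+1},\dots,a_m\},\quad p=a_k,\quad q=a_{k+1}.
\]
Take variables $t$ and $u=(u_a)_{a\in L^+}$, and set $u_0=1$. Define
\[
y_n=\sum_{a\in L}\frac{u_at^{n-a}}{n-a},\qquad
f_A=\bigl(u,(y_n)_{n\in H}\bigr),\qquad
f_A^+=\Bigl(u,\bigl(y_n+\tfrac{t^{n+1}}{n+1}\bigr)_{n\in H}\Bigr).
\]

\begin{Th}\label{forms}
In each nice case there is an open dense set of families for which every point has a type $A$ with $e(A)\le\ell+1$, and the singularity is diffeomorphic to
\[
f_A\ \text{ if }e(A)\le\ell,\qquad f_A^+\ \text{ if }e(A)=\ell+1.
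\]
There are only the following exceptions, both in case {\rm(d)}.
\begin{enumerate}
\item[\rm(1)] For $m=3$ and $A=(1,4,5)$, the normal forms are $\bigl(u,(y_n\pm\frac{t^{n+2}}{n+2})_{n=4,5}\bigr)$.
\item[\rm(2)] For $m=5$, each of the six types in \eqref{six} gives at most four diffeomorphism classes.
\end{enumerate}
If $\ell=0$, or if $\ell=1$ and $m\ge2k+3$, then $f_A^+$ can be replaced by $f_A$.
\end{Th}

\begin{Cor}\label{thirteen}
Let $m\ge5$. The tangent surfaces in generic one-parameter families have exactly thirteen singularities. They are the germs $f_A$ with $k=1$, followed by a linear inclusion into $\R^m$, for
\[
\begin{array}{llll}
(1,2,3),&(1,2,4,5),&(1,2,4,6,7),&(1,2,5,6),\\
(1,3,4,5),&(1,3,4,6),&(1,3,5,6,7),&(1,4,5,6,7),\\
(2,3,4,5),&(2,3,4,6,7),&(2,3,5,6,7),&(2,4,5,6,7),\qquad(3,4,5,6,7).
\end{array}
\]
\end{Cor}

The four singularities of \cite[Theorem 3.6]{I12} are $(1,2,3)$, $(1,2,4,5)$, $(1,3,4,5)$ and $(2,3,4,5)$. The type $(1,3,4,6)$ gives the unfurled Mond surface of \cite[Theorem 7.3]{I12}.

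\begin{Prop}\label{pleat}
The tangent surfaces to all curves of type $(2,3,5)$ in $\R P^3$ are diffeomorphic.
\end{Prop}

This disagrees with \cite[Remark 8.4]{I12}, which asserts that there is a generic and a non-generic folded pleat (see also \cite{IMT}). Remark \ref{check} gives a direct check of the decisive computation.

\section{Parametrisation of tangent varieties.}\label{s:param}

Suppose that every $\kappa_i$ has finite order at $0$, and take $(e_i(0))$ as the basis of $\R^{m+1}$. Solve the equations for the frame by iterated integration. The leading term of the $i$-th coordinate of $e_0$ comes from the iterated integral of $\kappa_1,\dots,\kappa_i$. So $\gamma$ has type $A$, where
\begin{equation}\label{codim}
a_i-a_{i-1}=1+\ord\kappa_i\quad(a_0=0),\qquad e(A)=\sum_i\ord\kappa_i.
\end{equation}
For small $t\ne0$, the vectors $e_0,\dots,e_k$ span the osculating $k$-plane. Conversely, every curve of finite type has a smooth osculating flag \cite[Lemma 4.4]{I12}, and hence such a frame. In the space of $N$-jets of $\kappa$, with $N$ large, the jets of type $A$ form a Zariski open subset $S_A$ of a linear subspace of codimension $e(A)$. This is the codimension formula of \cite{I12a}.

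By \emph{data} we mean a system $\alpha=(\alpha_a)_{a\in L\cup H}$ of function-germs of $t$ with $\alpha_a(0)=1$. Put
\[
Q=\sum_{a\in L}u_at^{p-a}\alpha_a,\qquad P_n=t^{n-p-1}\alpha_n,\qquad
F_n=\int QP_n,\qquad f_\alpha=\bigl(u,(F_n)_{n\in H}\bigr).
\]
Here and below, $\int$ denotes integration in $t$ starting from $0$. The data $\alpha_a\equiv1$ give $f_A$. Replacing $\alpha_0$ by $1+t$ gives $f_A^+$.

\begin{Lem}\label{data}
{\rm(1)} If $\gamma$ has type $A$, then $\Tan^k(\gamma)$ is diffeomorphic to $f_\alpha$ for certain data with $\alpha_p=1$. The Taylor coefficients of $\alpha$ are regular rational functions on $S_A$, for $N$ large.

{\rm(2)} Every $f_\alpha$ is diffeomorphic to $\Tan^k(\gamma)$ for a curve $\gamma$ of type $A$ which depends smoothly on $\alpha$. For $\alpha_p=1$ the two constructions are mutually inverse, up to rescaling the coordinates.
\end{Lem}

\begin{proof}
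We use that the Wronskian of functions of distinct orders $n_0,\dots,n_j$ has order $\sum n_i-j(j+1)/2$.

(1) Let $x_a$ be the component of $\gamma$ of order $a$, and let $x_0=1$. The osculating $k$-plane is the graph of the functions $\sum_{a\in L}c_{na}(t)u_a$, $n\in H$, where
\begin{equation}\label{osc}
x_n^{(\nu)}=\sum_{a\in L}c_{na}x_a^{(\nu)}\qquad(0\le\nu\le k).
\end{equation}
By Cramer's rule, $c_{na}$ is smooth of order $n-a$. Differentiating \eqref{osc} gives $\sum_ac_{na}'x_a^{(\nu)}=0$ for $\nu<k$. So the vectors $(c'_{na})_{a\in L}$ are proportional to each other. That is, $c'_{na}=c'_{np}q_a$, where $q_a$ has order $p-a$ and $q_p=1$. Rescaling the coordinates makes all leading coefficients equal to $1$. Every step is rational on Taylor coefficients.

(2) Put $q_a=t^{p-a}\alpha_a$ and $c_{na}=\int P_nq_a$. Solve $\sum_{a\in L}q_a^{(\nu)}x_a=0$ for $\nu<k$, with $x_0=1$. By Cramer's rule, $x_a$ is smooth of order $a$. By differentiation, these equations are equivalent to $\sum_aq_ax_a^{(\nu)}=0$ for $\nu<k$. Hence $x_n:=\sum_ac_{na}x_a$ satisfies \eqref{osc}. Clearly $\ord x_n\ge n$. A strict inequality would give $\ord c_{np}>n-p$ by Cramer's rule, so equality holds.
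\end{proof}

\section{The module of deformations.}\label{s:module}

Fix $A$ and $k$. Consider a smooth path of data $\alpha^s$ and a value $s_0$ of the parameter. Let $\E$ be the ring of function-germs of $(t,u,s)$ at $(0,0,s_0)$. Let $\OO\subset\E$ be the local ring of smooth functions of $(u,F,s)$, where $F=(F_n)_{n\in H}$, and let $\mm$ be its maximal ideal. For $h\in\E$ write $\bar h(t)=h(t,0,s_0)$. For $n\ge q$ put
\[
Y_n=\int Qt^{n-p-1},\qquad \RR_n=\Bigl\{\int Qt^{n-p-1}\varphi\ \Big|\ \varphi\in\E\Bigr\}.
\]
We index the standard basis $\ep_a$ of $\R^{m+1}$ by $a\in L\cup H$. For $\varphi\in\E^{m+1}$ define
\[
V(\varphi)=\Bigl(\int P_n\Bigl(\varphi_nQ-\sum_{a\in L}\varphi_au_at^{p-a}\alpha_a\Bigr)\Bigr)_{n\in H},
\qquad M=V(\E^{m+1}).
\]
The map $V$ is linear over the functions of $(u,s)$. The module $M$ contains $M'=\bigoplus_{n\in H}\RR_n$ and the velocity $\pa_sF$. For $\varphi\in\E$ we have
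\begin{equation}\label{ident}
V(\varphi,\dots,\varphi)=0,\qquad
V(t^a\varphi\,\ep_a)=u_aV(\varphi\alpha_a\alpha_0^{-1}\ep_0)\quad(a\in L^+).
\end{equation}

We use the following theorem of Ishikawa (\cite{I94,I96}; see \cite[Proposition 6.4]{I12}). Let $g$ be a finite map-germ of corank at most one between spaces of equal dimension. Then its ramification module $\{h\mid dh\in\sum_j\E\,dg_j\}$ is finitely generated over the ring of smooth functions of $g$.

\begin{Lem}
$M$ is a finitely generated $\OO$-module.
\end{Lem}

\begin{proof}
Let $h\in\OO$. Then $\pa_th\in Q\E$, and the $n$-th component of $V(\varphi)$ is divisible by $t^{n-p}$. The Leibniz rule therefore gives $hV(\varphi)-V(h\varphi)\in M'$. So $M$ and $M'$ are $\OO$-modules, and $M/M'$ is a quotient of $\E^{m+1}$. It is finitely generated by the preparation theorem.

For $n\in H$, the module $\RR_n$ consists of those elements of the ramification module of $(u,s,F_n)$ which vanish on $t=0$. Let $1,h_1,\dots,h_j$ generate that ramification module. We may assume that each $h_i$ vanishes on $t=0$. Then $F_n,h_1,\dots,h_j$ generate $\RR_n$.
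\end{proof}

Let $T$ be the $\OO$-module of all vectors $\xi(F)+h$, where
\[
\xi=\xi_t\pa_t+\sum_{a\in L^+}\xi_a\pa_{u_a},\qquad \xi_t\in\E,\qquad \xi_a,\,h_n\in\OO,
\]
and all of $\xi_t,\xi_a,h_n$ vanish on the $s$-axis. Define
\[
K=\{\bar\varphi\mid V(\varphi)\in(M\cap T)+\mm M\},\qquad
K_d=\{c\in\R^{m+1}\mid K\text{ contains an element }ct^d+O(t^{d+1})\}.
\]
If $\bar\varphi=0$, then $V(\varphi)\in\mm M$. So the condition defining $K$ depends only on $\bar\varphi$.

\begin{Lem}\label{trivial}
If $K_d=\R^{m+1}$ for $0\le d<q$ and for every $s_0$, then all $f_{\alpha^s}$ are diffeomorphic.
\end{Lem}

\begin{proof}
Every function of $t$ of order at least $n$ equals $\bar h$ for some $h\in\RR_n$. Since $\bar F_q$ has order $q$, multiplication by $F_q\in\mm$ shows that $t^q\varphi(t)\ep_n\in K$ for all $n\in H$ and all $\varphi$. By \eqref{ident}, the same holds for the indices in $L^+$, and then for the index $0$.

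So the hypothesis gives $M=(M\cap T)+\mm M$, and $M\subset T$ by Nakayama's lemma. Write $\pa_sF=\xi(F)+h$. The map $(f_{\alpha^s},s)$ relates the field $\pa_s-\xi$ to a smooth field on the target. Both fields are tangent to the $s$-axis, and their flows trivialise the family near $s_0$.
\end{proof}

Fix a set $\mathcal U$ of data, and consider only paths in $\mathcal U$. Unless we say otherwise, $\mathcal U$ is the set of all data.

\begin{Def}
An integer $w$ is \emph{reached from} $n\in H$ if, for every path and every $s_0$, there is $h\in\OO\cap\RR_n$ with $\ord\bar h=w$. Let $1\le d<q$. An element $a\in L^+$ is \emph{$d$-deficient} if $a+d\notin A$. An element $n\in H$ is \emph{$d$-deficient} if $n+d$ is not reached from $n$. The \emph{excess} in degree $d$ is
\[
X_d=\#\{d\text{-deficient elements}\}-\#\{a\in A\mid a\le d\}-1.
\]
\end{Def}

If $n+d\in H$, then $F_{n+d}$ shows that $n+d$ is reached from $n$. Let $Z_d\subset L\cup H$ consist of the index $0$, the $a\in L^+$ with $a>d$ and $a-d\notin A$, and the $d$-deficient elements of $H$.

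\begin{Prop}\label{cauchy}
We have $K_0=\R^{m+1}$. Let $1\le d<q$. If $X_d\le0$, then $K_d=\R^{m+1}$. If $X_d=1$, then $K_d$ contains the kernel of a linear form $\chi$, independent of the path, such that $\chi(\ep_a)\ne0$ exactly for $a\in Z_d$.
\end{Prop}

\begin{proof}
Put $z_a=a-d$ for $a\in L$, and $z_n=n$ for $n\in H$. We list vectors of $K_d$.

(i) By \eqref{ident}, $K_d$ contains $(1,\dots,1)$, and it contains $\ep_a$ for $a\in L^+$ with $a\le d$.

(ii) If $a,a-d\in L^+$, then $u_a\pa_{u_{a-d}}F=-V(t^d\alpha_{a-d}\alpha_a^{-1}\ep_a)$. So $\ep_a\in K_d$.

(iii) If $n+d$ is reached from $n$ by $h$, put $h$ in the $n$-th component. This gives $\ep_n\in K_d$.

(iv) Differentiation in $t$ shows that $t^{d+1}\pa_tF=V(\varphi)$, where
\begin{equation}\label{rep}
\varphi_a=t^d\Bigl(a-p-\frac{t\alpha_a'}{\alpha_a}\Bigr)\quad(a\in L),\qquad
\varphi_n=t^d\Bigl(n-p+d+\frac{t\alpha_n'}{\alpha_n}\Bigr)\quad(n\in H).
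\end{equation}
Together with (i), this gives $(z_a)_{a\in L\cup H}\in K_d$.

(v) Let $b$ belong to $I_d=\{b\in L^+\mid b+d\in H\}$. Then
\[
\pa_t\bigl(F_{b+d}\,\pa_{u_b}F_n\bigr)=P_n\,F_{b+d}\,t^{p-b}\alpha_b+Q\,P_{b+d}\,\pa_{u_b}F_n .
\]
Substitute the expansion
\begin{equation}\label{expand}
F_n=\sum_{a\in L}u_at^{n-a}\Bigl(\frac1{n-a}+O(t)\Bigr).
\end{equation}
We obtain $F_{b+d}\,\pa_{u_b}F=V(\varphi)$ with $\varphi_a=t^d/(z_a-b)+O(t^{d+1})$ for every $a\in L\cup H$. So $(1/(z_a-b))_a\in K_d$.

For $d=0$, items (i)--(iii) give every $\ep_a$. For $d\ge1$, they give $\ep_a$ for $a\notin Z_d$. In addition, we have the values at the distinct points $z_a$, $a\in Z_d$, of the functions
\[
1,\qquad z,\qquad 1/(z-b)\quad(b\in I_d).
\]
A non-trivial combination of these functions has at most $|I_d|+1$ zeros. So all maximal minors of the matrix of values are non-zero.

Finally, the elements $a\in L^+$ with $a-d\in A$ correspond to the elements $b\in L^+$ with $b+d\in L^+$. Hence $|Z_d|-(|I_d|+2)=X_d$, and the assertions follow.
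\end{proof}

Suppose that $X_\delta=1$ and $\alpha=1+O(t^\delta)$. Let $\psi_a$ be the coefficient of $t^\delta$ in $\alpha_a$, with its sign reversed for $a\in L$. We write $\chi(\alpha)=\chi(\psi)$.

\begin{Th}\label{determ}
{\rm(1)} If $X_d\le0$ for all $d$, then the diffeomorphism class of $f_\alpha$ is constant along paths in $\mathcal U$.

{\rm(2)} Suppose that $X_\delta=1$, and that $K_d=\R^{m+1}$ for all other $d<q$. Then the class is constant along paths in $\mathcal U$ on which $\alpha=1+O(t^\delta)$ and $\chi(\alpha)\ne0$.

{\rm(3)} If moreover $\delta=1$ and $\mathcal U$ is the set of all data, then $f_\alpha$ is diffeomorphic to $f_A^+$ whenever $\chi(\alpha)\ne0$.
\end{Th}

\begin{proof}
Part (1) follows from Lemma \ref{trivial} and Proposition \ref{cauchy}.

For (2), note that $K$ contains all constant vectors. Indeed $V(\ep_a)=-u_a\pa_{u_a}F$ for $a\in L^+$, the vector $V(\ep_n)$ has the single non-zero component $F_n$, and $V(1,\dots,1)=0$. Subtracting constants from \eqref{rep} with $d=0$, we get $\psi\in K_\delta$. Hence $K_\delta=\R^{m+1}$, and Lemma \ref{trivial} applies.

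For (3), the sets $\chi(\alpha)>0$ and $\chi(\alpha)<0$ are convex. They are exchanged by $\alpha(t)\mapsto\alpha(-t)$, which changes $f_\alpha$ only by signs of coordinates. One of them contains the data of $f_A^+$, because $\chi(\ep_0)\ne0$.
\end{proof}

\section{Products of components and the count of gaps.}\label{s:gaps}

For $w\ge2q$, let $\QQ_w$ be the set of functions
\[
h=\sum_{a\in L}u_a\int Qt^{w-a-p-1}\varphi_a(t,s).
\]
We call $(\varphi_a(0,s))_{a\in L}$ the \emph{symbol} of $h$. If the symbol vanishes, then $h\in\QQ_{w+1}$. Let $n,n'\in H$ and $n+n'=w$. By \eqref{expand}, the product $F_nF_{n'}$ lies in $\QQ_w$ and has the symbol
\begin{equation}\label{symbol}
\frac1{n-a}+\frac1{n'-a}=\frac{w-2a}{(w/2-a)^2-(w/2-n)^2}\qquad(a\in L).
\end{equation}
Call $a\in L$ \emph{essential} for $w$ if $a=0$ or $w-a$ is a gap. Call $w$ \emph{full} if, for every path and every $s_0$, the symbols of elements of $\OO\cap\QQ_w$ take all possible values in the essential coordinates at $s=s_0$.

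\begin{Lem}\label{full}
{\rm(1)} Let $n\in H$, $n<w<n+q$ and $w\ge2q$. If $w,w+1,\dots,n+q-1$ are full, then $w$ is reached from $n$.

{\rm(2)} Every $w$ with $2k+2e+2\le w<a_m+q$ is full.
\end{Lem}

\begin{proof}
(1) Let $(u)$ be the ideal generated by the $u_a$, $a\in L^+$. We show by descending induction that
\[
\QQ_v\subset\OO+(u)\RR_n+\RR_{n+q}\qquad(w\le v\le n+q).
\]
This is clear for $v=n+q$. Let $v<n+q$ and $h\in\QQ_v$. By fullness, we can remove the essential coordinates of the symbol of $h$ by subtracting an element of $\OO\cap\QQ_v$. For any other coordinate $a$, either $v-a\in H$ or $v-a>a_m$. We remove it by a multiple of $u_aF_{v-a}\in\OO$ in the first case, and by a multiple of $u_aY_{v-a}\in(u)\RR_n$ in the second. What remains lies in $\QQ_{v+1}$.

In particular $Y_w=h+\rho$ with $h\in\OO$ and $\rho\in(u)\RR_n+\RR_{n+q}$. Then $h\in\RR_n$ and $\ord\bar h=w$.

(2) There are $e+k+1-q$ gaps greater than $q$. The number of unordered pairs of integers $n,n'\ge q$ with sum $w$ is
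\[
\lfloor w/2\rfloor-q+1\ \ge\ e+k+2-q.
\]
Their members are at most $w-q<a_m$, so each is a gap or lies in $H$. A gap $g\le w-q$ occurs in at most one pair and is not of the form $w-a$ with $a\in L$. A gap $g>w-q$ occurs in no pair and gives at most one essential coordinate. So there are at least as many pairs in $H$ as essential coordinates. The symbols \eqref{symbol} form a Cauchy matrix with its columns multiplied by non-zero numbers. This matrix has maximal rank.
\end{proof}

\begin{Lem}\label{count}
Put $G=\{1,\dots,2k+2e+1\}\setminus A$. For $1\le d<q$ we have
\[
X_d\le e-1,\qquad X_d\le|G|-d-1,\qquad |G|\le\max(e,\,2k+2e+1-m).
\]
Equality in the second bound requires that $g-d$ be a $d$-deficient element of $A$ for every $g\in G$ with $g>d$.
\end{Lem}

\begin{proof}
If $a$ is $d$-deficient, then $a+d$ is a gap greater than $d$, or $a$ is one of the at most $d$ elements with $a+d>a_m$. The number of $a\in A$ with $a\le d$ is $d$ minus the number of gaps not exceeding $d$. This gives the first bound.

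Note that $2q\le2k+2e+2$. So $a+d\in G$ for every $d$-deficient $a\in L^+$. By Lemma \ref{full}, the same holds for every $d$-deficient $a\in H$. The second bound and the condition for equality follow by the same count.

If $a_m\ge2k+2e+1$, then $G$ consists of gaps. Otherwise $|G|=2k+2e+1-m$.
\end{proof}

\section{Normal forms.}\label{s:normal}

In this section, \emph{generic} data are those outside the zero set of a rational function of a finite jet of $\alpha$. In each case this function will not vanish identically on the data with $\alpha_p=1$.

\begin{Th}\label{stable}
{\rm(1)} If $e\le1$, or if $e=2$ and $m\ge2k+3$, then every $f_\alpha$ is diffeomorphic to $f_A$.

{\rm(2)} If $e=2$ and $m=2k+2$, or if $e=3$ and $m\ge2k+4$, then $f_\alpha$ is diffeomorphic to $f_A^+$ for generic $\alpha$.
\end{Th}

\begin{proof}
In (1), Lemma \ref{count} gives $X_d\le0$ for all $d$. In (2) it gives $|G|\le3$, so $X_1\le1$ and $X_d\le0$ for $d\ge2$. Apply Theorem \ref{determ}, and note that $\chi(\alpha)$ involves $\alpha_0'(0)$.
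\end{proof}

For the two sporadic triples we have $k=1$, and we write $u=u_p$. We need one more trivial deformation. It does not preserve the line $t=0$.

\begin{Lem}\label{shift}
Let $k=1$, and let $A$ be $(2,3,5)$, $(3,4,5)$ or $(3,4,6,7,8)$. Then $K_{p-1}=\R^{m+1}$.
\end{Lem}

\begin{proof}
Here $q=p+1$, and
\[
u\,\pa_tF_n=u^2P_n(0)+\int P_n\,u\,\pa_tQ+u\int QP_n' .
\]
The first term lies in $\OO$. The second terms form the vector $V(\varphi\ep_p)$ with $\varphi=-\pa_tQ/\alpha_p$, so that $\bar\varphi=-pt^{p-1}+\cdots$.

The third term lies in $u\RR_q$ if $n=q$. If $n>q$, it equals $(n-q)uY_{n-1}$ modulo $u\RR_n$. This lies in $\OO+u\RR_n$ when $n-1\in H$. The only remaining case is $n=q+2$. There we use
\[
F_q^2=2uY_{q+1}+\rho,\qquad \rho\in\RR_{q+2},\qquad \bar\rho=t^{2q}/q^2+\cdots .
\]
Altogether, $K_{p-1}$ contains the vector
\[
v=p\,\ep_p+\tfrac2q\,\ep_{q+2},
\]
where the second term is omitted if $q+2\notin A$.

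By Lemma \ref{count}, $X_{p-1}\le1$ for the three types. We may assume equality, and we must show that $\chi(v)\ne0$. For $p=3$ we have $3\in Z_2$ and $6\notin Z_2$, so this is clear. For $(2,3,5)$, the form $\chi$ annihilates the values of $1$, $z$ and $1/(z-2)$ at $z=-1,1,3,5$. Thus $\chi=(1,-1,-1,1)$ up to a factor, and $\chi(v)=-2+\frac23\ne0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pleat}]
We have $q=3$ and $G=\{1,4,6,7\}$. Since $6-2\notin A$, Lemma \ref{count} gives $X_2\le0$. Apply Proposition \ref{cauchy} and Lemmas \ref{shift} and \ref{trivial} to the segment joining $\alpha$ to the constant data.
\end{proof}

\begin{Rem}\label{check}
For $(2,3,5)$ we have $y_n=t^n/n+ut^{n-2}/(n-2)$. The field $\xi=y_3\pa_u-\frac13(t^2+2u)\pa_t$ satisfies
\[
\xi u=y_3,\qquad \xi y_3=-\tfrac23u^2,\qquad \xi y_5=-\tfrac43(y_6+uy_4),
\]
while $y_3^2=\frac23(y_6+3uy_4)$. Hence the deformation of $y_5$ by $y_6$ is infinitesimally trivial. This deformation corresponds to adding a term $t^6$ to the last component of $(t^2,t^3,t^5)$.
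\end{Rem}

\begin{Prop}\label{three}
Let $(m,k)=(3,1)$ and $e=2$. For generic $\alpha$, the germ $f_\alpha$ is diffeomorphic to $f_A^+$ if $A\ne(1,4,5)$, and to one of the germs in Theorem \ref{forms}{\rm(1)} if $A=(1,4,5)$.
\end{Prop}

\begin{proof}
The set $G$ consists of the two gaps together with $6$ and $7$. By Lemma \ref{count}, $X_1\le1$ and $X_d\le0$ for $d\ge3$. Moreover $X_2\le0$ unless no two elements of $G$ differ by $2$. So Theorem \ref{determ} applies except to $(3,4,5)$ and $(1,4,5)$. For these two types $X_1\le0$ and $X_2\le1$. The first is settled by Lemma \ref{shift}; it is also a known case of \cite{I93}.

For the second, write the curve as $x_a=t^a(1+c_at+\cdots)$, $a=1,4,5$. Consider the following three operations: replacing $t$ by $t+\mu t^2$, dividing all coordinates by $1+\lambda x_1$, and adding a multiple of $x_5$ to $x_4$. They change $(c_1,c_4,c_5)$ by multiples of $(1,4,5)$, $(1,1,1)$ and $(0,1,0)$ respectively. So there is a unique choice which makes $c=0$, and then $\alpha=1+O(t^2)$. Apply Theorem \ref{determ} with $\delta=2$. The two convex sets $\pm\chi(\alpha)>0$ contain the two data with $\alpha_0=1\pm t^2$ and all other $\alpha_a=1$.
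\end{proof}

\begin{Prop}\label{five}
Let $(m,k)=(5,1)$ and $e=3$. For generic $\alpha$, the germ $f_\alpha$ is diffeomorphic to $f_A^+$, unless $A$ is one of
\begin{equation}\label{six}
\begin{array}{lll}
(1,2,4,6,8),&(2,3,4,6,8),&(2,3,5,6,8),\\
(2,4,5,6,8),&(2,4,6,7,8),&(3,4,5,7,8).
\end{array}
\end{equation}
For each of these types, generic data give at most four classes.
\end{Prop}

\begin{proof}
The set $G$ consists of $9$ and three gaps in $\{1,\dots,7\}$. So $X_d\le3-d$. We are done by Theorem \ref{determ} unless $X_1=2$ or $X_2=1$.

By Lemma \ref{count}, $X_1=2$ requires that no two gaps be consecutive. This leaves ten types. Similarly, $X_2=1$ requires that no two elements of $G$ differ by $2$. This leaves six further types. We divide these sixteen types into five groups.

(i) \emph{The types $(1,3,4,6,8)$, $(1,3,5,6,8)$, $(1,4,5,7,8)$, $(2,3,6,7,8)$, $(2,4,5,7,8)$.} Here $9-p$ and $9-q$ lie in $H$. The product $F_qF_{9-q}$ shows that $9$ is full. By Lemma \ref{full}, the element $9-d$ is not $d$-deficient for any $d<q$. Hence $X_d\le2-d$.

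(ii) \emph{The types $(1,3,4,7,8)$, $(1,3,5,7,8)$, $(2,3,4,7,8)$.} We have $F_3^2\in\RR_{6-p}$. So $6$ is reached from every $n\in H$ with $n<6$. Hence $6-d$ is not $d$-deficient for $d=1,2$, and again $X_d\le2-d$.

(iii) \emph{The type $(3,4,6,7,8)$.} Here $X_1\le1$, and Lemma \ref{shift} deals with $K_2$.

(iv) \emph{The type $(2,3,5,7,8)$.} Here $X_2\le0$, so it suffices to reach $9$ from $8$. The function $F_3^3$ lies in $\RR_5$. It has order $9$ when $t$ and $u$ are given the weights $1$ and $2$. Therefore
\[
F_3^3\equiv\varphi_5F_5+\varphi_6Y_6+\varphi_7F_7\pmod{\RR_8},
\]
where the $\varphi_j$ are functions of $(u,s)$ with $\varphi_5,\varphi_7\in(u)$ and $\varphi_6\in(u^2)$. By \eqref{symbol},
\[
F_3F_5\equiv u\psi_6Y_6+\psi_7F_7\pmod{\RR_8}
\]
for functions $\psi_6,\psi_7$ of $(u,s)$, where $\psi_6$ is a unit. So we can subtract from $F_3^3$ multiples of $uF_5$, $uF_3F_5$ and $uF_7$ to obtain $h\in\OO\cap\RR_8$. Then $\bar h=\bar F_3^3$ has order $9$.

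(v) \emph{The types \eqref{six}.} For $w=8$, the symbols of products already fill the essential coordinates. We use $F_2F_6$ and $F_4^2$ for $(1,2,4,6,8)$, the product $F_3F_5$ for $(2,3,5,6,8)$, and $F_4^2$ for the other four types. Subtract from $F_8$ a suitable constant combination of these products and, if $8-p\in H$, of $uF_{8-p}$. The result is an element $h\in\OO\cap\QQ_9$ with symbol
\[
(\alpha_8'(0)+\lambda_1,\ \lambda_2),
\]
where $\lambda_1,\lambda_2$ are linear forms in the other numbers $\alpha_a'(0)$.

If $9-p\in H$, put $\Delta=\alpha_8'(0)+\lambda_1$. Otherwise $9-q\in H$, and we let $\Delta$ be the determinant of the symbols of $h$ and $F_qF_{9-q}$. In both cases $\Delta$ is a linear form which involves $\alpha_8'(0)$. For $\mathcal U=\{\Delta\ne0\}$ the integer $9$ is full, so $X_d\le2-d$. By Theorem \ref{determ}, the class is constant on each of the at most four convex sets into which $\Delta$ and $\chi$ divide the data.
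\end{proof}

\section{Moduli.}\label{s:moduli}

\begin{Prop}\label{moduli}
Let $a_1=2$, $D\in\{1,2\}$ and $r\in H$. Put $A'=\{a\in A\mid a\le r\}$ and $b_d=\#\{a\in A'\mid a+d\notin A\}$. Assume the following.
\begin{enumerate}
\item[\rm(i)] Either $r+D<2q$, or $k=D=1$, $A=(2,4,5,7)$ and $r=7$.
\item[\rm(ii)] There is $a^*\in L^+$ with $a^*>D$ and $a^*+1\notin A$.
\item[\rm(iii)] $\sum_{d=1}^Db_d>2D$.
\end{enumerate}
Let $N\ge r+D$. Then each right-left orbit of $N$-jets of maps contains $j^N\Tan^k(\gamma)$ only for a nowhere dense set of jets in $S_A$.
\end{Prop}

\begin{proof}
The jet $j^N\Tan^k(\gamma)$ depends continuously on $j^N\kappa$, and orbits are locally closed. So it suffices to show that the preimage of an orbit has no interior point. Suppose that it has one, and let $f=f_\alpha$ be a corresponding germ.

Give $t$ the weight $1$, and give $u_a$ and the target coordinate $x_a$ the weight $a$. Vector fields are weighted accordingly. Let $c=\sum_{d=1}^Dc^dt^d$, where the vectors $c^d$ have their entries indexed by $A'\cup\{0\}$. Then $V(c)$ is the velocity of a path of data through $\alpha$. By Lemma \ref{data}(2), the $N$-jets along this path stay in the orbit for a short time.

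Hence, for every $c$, there are a polynomial vector field $\xi$ on the source and polynomials $\eta_a$ on the target, $a\in A'$, such that
\begin{equation}\label{system}
\xi(u_a)+\eta_a\circ f\equiv0\quad(a\in L^+),\qquad
\xi(F_n)+\eta_n\circ f\equiv V(c)_n\quad(n\in H\cap A').
\end{equation}
Here the equation with index $a$ is taken modulo terms of weight greater than $a+D$. We keep only the terms of weight at most $D$ in $\xi$ and in $\eta=\sum\eta_a\pa_{x_a}$.

If $D=2$, there is also a non-zero solution with $c=0$. It consists of $u_2$ times the Euler field of the source and $-x_2$ times the Euler field of the target. So the space of solutions $(\xi,\eta,c)$ has dimension at least
\begin{equation}\label{lower}
D(|A'|+1)+D-1 .
\end{equation}
The lowest weight part of a solution is a homogeneous solution of the same system for $f_A$. We now bound the dimension of the space of homogeneous solutions of each weight $d\le D$.

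\emph{The homogeneous equations.} Write $c_a$ for the entries of $c^d$; they are zero if $d\le0$. No non-zero polynomial in $u$ has weight $1$. By (i), we therefore have
\[
\xi_a=\varphi_a(u)+\mu_ay_{a+d},\qquad
\eta_n\circ f_A=\varphi_n(u)+\sum_{n'\in H}\varphi_{nn'}(u)\,y_{n'},
\]
where $\mu_a$ is a constant which vanishes unless $a+d\in H$. In the exceptional case of (i), $\eta_7\circ f_A$ may contain a further term $\varrho\,y_4^2$. These coefficients determine $\eta$.

Differentiate the $n$-th equation in $t$ and divide by $t^{n-p-1}$. With $Q=\sum_{a\in L}u_at^{p-a}$, we get
\begin{equation}\label{hom}
\xi(Q)+QB_n=c_nt^dQ-\sum_{a\in L}c_au_at^{p-a+d},
\end{equation}
where
\[
B_n=\pa_t\xi_t+(n-p-1)\frac{\xi_t}{t}+\sum_{a\in L^+}\frac{\mu_at^d}{n-a}+\sum_{n'\in H}\varphi_{nn'}t^{n'-n}.
\]
In the exceptional case, $B_7$ has the additional term $\varrho(t/2+u/t)$. Since $Q|_{t=0}=u_p\ne0$, no $B_n$ has a pole in $t$.

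\emph{The function $g=\xi_t|_{t=0}$ vanishes.} Suppose first that $a^*=p$. Then $q\ge p+2$, and $B_q$ has the polar part $(q-p-1)g/t$. So $g=0$.

Suppose next that $a^*<p$. The weight of $g$ is $d+1\le a^*$, so $g$ involves only the $u_a$ with $a\le a^*$. Put $u_a=0$ for $a>a^*$ in \eqref{hom}. Then $Q$, all $y_{n'}$ and the right-hand side are divisible by $t^{p-a^*}$. Since $a^*+1\notin A$, the coefficient of $t^{p-a^*-1}$ gives $(p-a^*)\,g\,u_{a^*}=0$. So again $g=0$.

It follows that $\xi_t=\lambda t^{d+1}+\lambda'u_2t$, where $\lambda=0$ for $d<0$ and $\lambda'=0$ for $d\ne2$. The absence of poles now gives $\varphi_{nn'}=0$ for $n'<n$, and $\varrho=0$. For $n'>n$, only a constant $\varphi_{n,n+d}$ can occur. The polynomial $\varphi_{nn}$ has weight $d$. So it vanishes for $d=1$, and it is a multiple of $u_2$ for $d=2$.

\emph{Counting parameters.} Let $d\ge1$. We claim that a solution is determined by the following numbers:
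\begin{itemize}
\item $\lambda$ and $c_q$, and also $\lambda'$ and $\varphi_{qq}/u_2$ if $d=2$;
\item one number for each $a\in A'$ with $a+d\in A$, namely $c_{a+d}$ if $a+d\in L$, the constant $\mu_a$ if $a\in L^+$ and $a+d\in H$, and $\varphi_{a,a+d}$ if $a\in H$.
\end{itemize}
Suppose that they all vanish. Then \eqref{hom} for $n=q$ reads
\[
\sum_{a\in L^+}\varphi_at^{p-a}=-\sum_{a\in L}c_au_at^{p-a+d}.
\]
The two sides have no exponent of $t$ in common, so both vanish. For the other $n$, equation \eqref{hom} gives $\varphi_{nn}(u)=c_nt^d$, so both sides vanish here too. Finally $\varphi_n=0$, by putting $t=0$ in \eqref{system}. This proves the claim.

Let $d\le0$ and $\lambda=0$. Then \eqref{hom} reads $\sum_{a\in L^+}\varphi_at^{p-a}+\varphi_{nn}Q=0$. The coefficient of $t^p$ gives $\varphi_{nn}=0$, and then the solution is zero. So the weights $d\le0$ contribute at most one dimension.

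The space of solutions of \eqref{system} therefore has dimension at most
\[
1+\sum_{d=1}^D(2+|A'|-b_d)+2(D-1).
\]
Comparison with \eqref{lower} gives $\sum_db_d\le2D$, which contradicts (iii).
\end{proof}

The hypotheses of Proposition \ref{moduli} hold in the following cases. The last column lists the elements counted by $b_1$, and in the last row also those counted by $b_2$.
\begin{equation}\label{table}
\begin{array}{l|l|c|c|c|c|l}
A&\text{range}&e&D&r&a^*&\text{elements}\\ \hline
(2,4,6,8,9,\dots,m+4)&m\ge4&4&1&\max(6,q)&2&2,4,6\\
(2,4,6,7,\dots,m+3)&k\ge2,\ m\le2k+3&3&1&m+3&2&2,4,r\\
(2,4,6)&(m,k)=(3,1)&3&1&6&2&2,4,6\\
(2,4,5,7)&(m,k)=(4,1)&3&1&7&2&2,5,7\\
(2,3,5,6,\dots,m+2)&k\ge2,\ m\le2k+1&2&2&m+2&3&3,r;\ 2,r-1,r
\end{array}
\end{equation}
To check (i), note that $q=k+4$ in the second row and $q=k+3$ in the last row.

\section{Genericity and proofs of the classification theorems.}\label{s:generic}

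\begin{proof}[Proof of Theorems \ref{main} and \ref{forms}]
Assume one of (a)--(d), and take $N$ large. The $N$-jets of $\kappa$ with $\sum\ord\kappa_i\ge\ell+2$ form a finite union of linear subspaces of codimension $\ell+2$.

Let $e(A)=\ell+1$. By Lemma \ref{data}, the jets in $S_A$ whose data are not generic in the sense of \S\ref{s:normal} lie in a proper algebraic subset of $S_A$. Its closure has codimension at least $\ell+2$ in the jet space.

Since $\dim(I\times\Lambda)=\ell+1$, Thom's transversality theorem gives an open dense set of families whose jets with respect to $t$ avoid all these sets. For such a family, every type has $e\le\ell+1$, and there are finitely many such types. Theorem \ref{stable}(1) gives the singularities with $e\le\ell$. Those with $e=\ell+1$ are given by Theorem \ref{stable} and Propositions \ref{three} and \ref{five}. This proves Theorem \ref{forms} and the sufficiency in Theorem \ref{main}.

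Now assume that none of (a)--(d) holds. Then \eqref{table} contains a type $A$ with $e(A)\le\ell+1$ which is valid for $(m,k)$. Indeed, for $\ell=1$ we have $k\ge2$ and $m\le2k+1$, so the last row applies. For $\ell=2$, one of the three middle rows applies. For $\ell\ge3$, the first or the third row applies.

Take any finite list of map-germs. By Proposition \ref{moduli}, there is a non-empty open subset $W\subset S_A$ such that no curve with jet in $W$ has a singularity from the list. Choose a family whose jet map meets $W$ transversally to $S_A$. This is possible, because the $t$-derivative supplies one normal direction by \eqref{codim}, and the $\ell\ge e-1$ parameters supply the others. Every sufficiently close family also meets $W$. So the families covered by the list are not dense.
\end{proof}

\begin{proof}[Proof of Corollary \ref{thirteen}]
By Theorem \ref{forms}, the singularities are the germs $f_A$ with $e(A)\le2$. Each of these types occurs in an open set of families, by the transversality argument just given. Since $m\ge5$, each of them begins with exactly one of the thirteen sequences, and every sequence occurs. For $k=1$ we have
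\[
y_ny_{n'}=\Bigl(\frac1n+\frac1{n'}\Bigr)y_{n+n'}+\Bigl(\frac1{n-p}+\frac1{n'-p}\Bigr)u\,y_{n+n'-p}.
\]
By induction, every $y_w$ beyond the end of a listed sequence is a polynomial in the listed components. One takes $n=q$, except that $8=4+4$ is used for $(1,3,4,6)$ and $(2,3,4,6,7)$. So the later components can be removed by a diffeomorphism of the target.

It remains to distinguish the thirteen germs. The dimension of the local algebra is $q$. The ideal of $2\times2$ minors of the differential is generated by $(t^p+u)t^{q-p-1}$, which has order $q-p$. So $(p,q)$ is an invariant.

Another invariant is the codimension of the algebra generated by the components in the ramification module, both taken in formal power series. That module is spanned by the $u^j$ and the $u^jy_n$, $n\ge q$. The product formula gives the following bases of the quotient.
\[
\begin{array}{c|l}
(p,q)&\\ \hline
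(1,2)&(1,2,3):\ \emptyset;\quad(1,2,4,5):\ y_3;\quad(1,2,4,6,7):\ y_3,y_5;\quad(1,2,5,6):\ y_3,y_4,uy_4\\
(1,3)&(1,3,4,5):\ \emptyset;\quad(1,3,4,6):\ y_5;\quad(1,3,5,6,7):\ u^jy_4\ (j\ge0)\\
(2,3)&(2,3,4,5):\ \emptyset;\quad(2,3,4,6,7):\ y_5;\quad(2,3,5,6,7):\ y_4
\end{array}
\]
Only $(2,3,4,6,7)$ and $(2,3,5,6,7)$ are not yet separated. For them, $dy_n$ is equal to $t^{n-3}dy_3$ plus a multiple of $t^{n-2}du$. So the lift by tangent planes is an immersion for the first, but not for the second.
\end{proof}

\section{Open problems.}\label{s:open}

The following questions are not answered by our results.

\smallskip\noindent
\emph{Problem 1.} Find the nice range for curves without a frame, and for the partially framed curves of \cite[\S3]{I12}. In those classes the strata of a given type have larger codimension.

\smallskip\noindent
\emph{Problem 2.} Decide which of the normal forms in Theorem \ref{forms} are diffeomorphic to each other, beyond the case treated in Corollary \ref{thirteen}.

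\smallskip\noindent
\emph{Problem 3.} Classify the singularities outside the nice range up to homeomorphism.

\end{document}
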